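\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{A short proof of the characterization of multi-origin--destination networks immune to the informational Braess' paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The informational Braess' paradox (IBP) occurs when a group of selfish travelers learns of additional roads and ends up with a longer travel time. Chen, Hu, Jing and Tang \cite{chjt} characterized the undirected networks with multiple origin-destination pairs in which this never happens. Most of their proof is a chain of nineteen lemmas showing that cycles are immune. We give a short, self-contained proof of the whole characterization. Cycles are handled by one direct argument, with no induction and no case analysis. The argument also shows more: on a cycle, no edge of a route that the informed group already knew becomes slower.
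\end{abstract}

\section{Introduction}\label{sec:intro}

Braess' paradox (BP) is the observation that a new road can slow down selfish traffic \cite{braess}. In the \emph{informational Braess' paradox} (IBP) of Acemoglu et al.\ \cite{ibp18}, the roads stay the same and only knowledge of them changes. Each group of travelers knows part of the network, one group learns more, and that very group is worse off in the new equilibrium.

Acemoglu et al.\ determined which networks with one origin-destination (OD) pair are immune to IBP, and they asked for the answer with several OD pairs. Chen, Hu, Jing and Tang \cite{chjt} supplied it. The hard step of their theorem is that a cycle is immune, however many OD pairs it carries. In this paper, we prove that step in less than a page and derive the full theorem from it.

\subsection{Routing Game}

We use the model of \cite{ibp18,chjt}. A \emph{network} is a connected undirected loopless multigraph $G=(V,E)$ with OD pairs $(o_i,d_i)$, $i\in[n]$, where $o_i\ne d_i$. We call $\{o_i,d_i\}$ a \emph{terminal set}. Paths are simple and are identified with their edge sets. Every edge is assumed to lie on an $o_i$-$d_i$ path for some $i$.

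The travelers are non-atomic and come in $k$ types. Type $j$ has a traffic rate $r_j$, an OD pair with index $t(j)\in[n]$, and an \emph{information set} $E_j\subseteq E$.\footnote{As in \cite{chjt}, the map $t$ need not be onto. Requiring it to be onto changes nothing. Give each idle OD pair a type that knows a single path, and replace $\ell_e(x)$ by $\ell_e(\max\{x-c_e,0\})$, where $c_e$ is the load so added to $e$.} The set $\mathcal P_j$ of $o_{t(j)}$-$d_{t(j)}$ paths contained in $E_j$ is assumed to be nonempty; these are the paths that type $j$ \emph{knows}. A \emph{flow} $f$ splits each rate $r_j$ into amounts $f^j_P\ge0$, $P\in\mathcal P_j$, and we put $f^j_P=0$ for all other paths. Write $f_P=\sum_jf^j_P$, and let $f_e=\sum_{P\ni e}f_P$ be the \emph{load} of edge $e$. The load counts both directions, so the order of the two vertices in an OD pair is irrelevant. Each edge has a continuous, nonnegative, nondecreasing latency function $\ell_e$, and a path has latency $\ell_P(f)=\sum_{e\in P}\ell_e(f_e)$.

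\begin{definition}[ICWE flow \cite{ibp18}]
Let $\lambda_j(f)=\min_{P\in\mathcal P_j}\ell_P(f)$. The flow $f$ is an \emph{information-constrained Wardrop equilibrium} (ICWE) if $\ell_P(f)=\lambda_j(f)$ whenever $f^j_P>0$.
\end{definition}

ICWE flows exist, and all of them induce the same edge latencies \cite{ibp18}. Hence the \emph{equilibrium latency} $\lambda_j(f)$ depends only on the game.

\subsection{Informational Braess' Paradox}

An \emph{information extension} replaces $E_1$ by a set $\tilde E_1\supseteq E_1$ and leaves the rest of the game alone. Throughout, $f$ and $\tilde f$ denote ICWE flows before and after the extension. The set $\mathcal P_1$ always refers to $E_1$, while $\lambda_1(\tilde f)$ is computed with $\tilde E_1$.

\begin{definition}[IBP \cite{ibp18}]
A game with an information extension is an \emph{IBP instance} if $\lambda_1(\tilde f)>\lambda_1(f)$. A network \emph{admits IBP} if it carries an IBP instance, and is \emph{IBP-free} otherwise.
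\end{definition}

Allowing $\tilde E_1=E_1$ is harmless, because equilibrium latencies are unique.

\subsection{IBP-free Networks with a Single OD Pair}

Two networks with one OD pair each are connected \emph{in series} by gluing the destination of one to the origin of the other. They are connected \emph{in parallel} by gluing origin to origin and destination to destination.

\begin{definition}[LI and SLI networks]
The \emph{linearly independent} (LI) networks are generated from a single edge by two operations: connecting two LI networks in parallel, and connecting an LI network and a single edge in series, in either order. A network is \emph{series of linearly independent} (SLI) if it consists of one or more LI networks in series.
\end{definition}

Equivalently, a network is LI if every OD path has an edge that lies on no other OD path \cite{holzman}. We use only the recursive description.

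\begin{theorem}[\cite{ibp18}]\label{thm:sli}
The IBP-free networks with a single OD pair are exactly the SLI networks.
\end{theorem}

This theorem is taken as given in \cite{chjt}, and it is the only earlier result on IBP that we use. Appendix~\ref{app:sli} proves it for completeness.

\subsection{IBP-free Networks with Multiple OD Pairs}

Let $G_i$ be the union of all $o_i$-$d_i$ paths of $G$, regarded as a network with the single OD pair $(o_i,d_i)$. A \emph{block} of a graph is a maximal connected subgraph that has no cut vertex of its own. All $o_i$-$d_i$ paths enter and leave a given block $B$ of $G_i$ at the same two vertices, which form its terminal set $T_i(B)$. Following \cite{cdh}, a common block $B$ of $G_i$ and $G_j$ is \emph{coincident} if $T_i(B)=T_j(B)$.

\begin{theorem}[Main Theorem; Chen, Hu, Jing and Tang \cite{chjt}]\label{thm:main}
A network $G$ with $n$ OD pairs is IBP-free if and only if both of the following hold.
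\begin{itemize}
\item SLI condition: each of $G_1,\ldots,G_n$ is SLI.
\item Common block condition: for all distinct $i,j\in[n]$, the edges shared by $G_i$ and $G_j$, if any, are exactly the edges of their common blocks, and each common block is coincident or is a cycle.
\end{itemize}
\end{theorem}

Our contribution is the proof, and chiefly the treatment of cycles. In \cite{chjt}, a hypothetical IBP instance on a cycle is transformed repeatedly. Its rates are made integral, its types are split into units, and its terminals are swapped until their layout is symmetric or almost symmetric. The two layouts are then excluded by inductions with four and nine cases. We leave the instance as it is. We fix one edge that becomes slower and consider only the types that move traffic onto it. Comparing the edges that all these types leave with the edges that all of them enter gives the contradiction.

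\subsection{Related Work}

The closest work is \cite{chjt}, and we keep its outer structure. The reductions to blocks and to minors, the three-vertex obstruction with its information sets, and the use of a cycle with an attached path to find that obstruction all come from there. We prove what we need of these, with a shorter contraction argument. Adding the equilibrium inequalities of two types, as we do in \eqref{eq:pair}, is also a step used in \cite{chjt}, for neighboring terminals in the two special layouts. The new ingredients are the two intersections in the proof of Theorem~\ref{thm:cycle} and the edge-by-edge conclusion that they yield.

Before \cite{chjt}, Acemoglu et al.\ \cite{ibp18} proved sufficiency when all common blocks are coincident, and for a triangle with two OD pairs. Roman and Turrini \cite{roman} stated that all cycles are IBP-free, but their argument has gaps, which are described in \cite[Appendix A]{chjt}. We know of no complete earlier proof other than that of \cite{chjt}.

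Networks immune to the classical BP were characterized by Milchtaich \cite{milchtaich} for one OD pair and by Chen, Diao and Hu \cite{cdh} for several. Fujishige et al.\ \cite{fujishige} and Chen, Wang and Yu \cite{cwy} give matroidal criteria for when lowering costs or demands harms no population of a congestion game. IBP-freeness protects only the informed type, and on a cycle the other types can be harmed.

\paragraph{Organization.} Section~\ref{sec:pre} contains the two reductions. Sections~\ref{sec:nec} and~\ref{sec:suf} prove the ``only if'' and ``if'' parts of Theorem~\ref{thm:main}. The cycle argument in Section~\ref{sec:suf} can be read on its own. Section~\ref{sec:end} shows that it cannot be extended to two informed types.

\section{Preliminaries}\label{sec:pre}

We need some standard facts about blocks (see \cite[Chapter 3]{diestel}). The blocks of $G$ partition $E$. Given two distinct vertices of a block, each edge of the block lies on a path between them, and they lie on a common cycle unless the block is a single edge. (Two parallel edges count as a cycle.) For each $i$, there are blocks $B_1,\ldots,B_l$ of $G$ and vertices $o_i=v_0,v_1,\ldots,v_l=d_i$ such that
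\begin{equation}\label{eq:chain}
\text{the $o_i$-$d_i$ paths are exactly the unions $P_1\cup\cdots\cup P_l$ with $P_s$ a $v_{s-1}$-$v_s$ path in $B_s$.}
\end{equation}
Thus $G_i=B_1\cup\cdots\cup B_l$ and $T_i(B_s)=\{v_{s-1},v_s\}$. In particular, the first half of the common block condition holds in every network. Each block of an SLI network is a single edge or a parallel connection of two LI networks, and so is LI.

We regard a block $B$ of $G$ as a network whose terminal sets are the $T_i(B)$ with $B\subseteq G_i$.

\begin{lemma}\label{lem:block}
If $G$ admits IBP, then so does one of its blocks.
\end{lemma}
\begin{proof}
Take an IBP instance on $G$. It induces a game on each block $B$, played by the types $j$ with $B\subseteq G_{t(j)}$, with their information sets cut down to $B$. Restricting every path to $B$ turns $f$ into a flow $f_B$ with the same loads on $B$. By \eqref{eq:chain}, a known path has least latency exactly when each of its pieces has least latency among the known paths of its block. So $f_B$ is an ICWE flow, and $\lambda_1(f)=\sum_B\lambda_1(f_B)$, summed over the blocks of $G_{t(1)}$. The same holds for $\tilde f$. Since the sum increases, one of its terms does.
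\end{proof}

A network $H$ is a \emph{minor} of $G$ if it is obtained by discarding some OD pairs, passing to a subgraph that contains the remaining terminals, and contracting a set $Z$ of edges so that no remaining terminal set collapses to one vertex. Loops are deleted. Each $G_i$ is a minor of $G$. So is each block $B$, as one sees by contracting all edges outside $B$.

\begin{lemma}\label{lem:minor}
If a minor $H$ of $G$ admits IBP, then so does $G$.
\end{lemma}
\begin{proof}
Take an IBP instance on $H$. Give latency $0$ to all edges of $G$ that are not in $H$, and add $Z$ to every information set. A known path of $H$ lifts to a known path of $G$ by inserting edges of $Z$. Lifting $f$ and $\tilde f$ in this way preserves the loads on $H$ and the latencies of the paths used. No faster path appears, because a known path of $G$ contracts to a walk that contains a known path of $H$. Hence the lifts are ICWE flows with the same equilibrium latencies.
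\end{proof}

\section{Necessity Proof}\label{sec:nec}

We exhibit IBP on three vertices, and then find that example inside any block that violates the common block condition.

\subsection{An IBP Instance}\label{sec:instance}

Let $F$ be the graph in Figure~\ref{fig:F}, with edges $e_1=uv$ and $e_2=uw$ and two edges $e_3,e_4$ between $v$ and $w$. We show that $F$ admits IBP for any two distinct terminal sets $T_1,T_2$. One of them differs from $\{v,w\}$, so by symmetry we may take $T_1=\{u,v\}$. Then $T_2$ is $\{u,w\}$ or $\{v,w\}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,vx/.style={circle,draw,inner sep=1pt,minimum size=15pt}]
\node[vx] (u) at (2,2) {$u$};
\node[vx] (v) at (0,0) {$v$};
\node[vx] (w) at (4,0) {$w$};
\draw (u) -- node[above left] {$e_1:\ 0$} (v);
\draw (u) -- node[above right] {$e_2:\ x$} (w);
\draw (v) to[bend left=14] node[above] {$e_3:\ 3$} (w);
\draw (v) to[bend right=14] node[below] {$e_4:\ x$} (w);
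\end{tikzpicture}
\caption{The graph $F$, with the latency of each edge at load $x$}\label{fig:F}
\end{figure}

Give $e_1,e_2,e_3,e_4$ the latencies $0,x,3,x$. For $j=1,2$, type $j$ has terminal set $T_j$ and rate $2$. Let $E_1=\{e_2,e_3\}$, $\tilde E_1=\{e_2,e_3,e_4\}$ and $E_2=\{e_1,e_2,e_4\}$. For either choice of $T_2$, type 2 knows two paths. Apart from the free edge $e_1$, one consists of $e_2$ and the other of $e_4$.
\begin{itemize}
\item Before the extension, type 1 takes $e_2e_3$ and type 2 goes through $e_4$. Both $e_2$ and $e_4$ have latency $2$, so this is an ICWE flow, and $\lambda_1(f)=5$.
\item After the extension, type 1 takes $e_2e_4$ and type 2 splits evenly. Each of $e_2,e_3,e_4$ has latency $3$, so this is an ICWE flow, and $\lambda_1(\tilde f)=6$.
\end{itemize}

\subsection{Graphical Structures}

A \emph{theta graph} is the union of three internally disjoint paths between two vertices $v$ and $w$.

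\begin{lemma}\label{lem:theta}
A theta graph with two distinct terminal sets $T_1,T_2$ admits IBP.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, which is at least three. The only theta graph on three vertices is $F$. With four or more vertices, the two longest of the three paths form a cycle $D$ of length at least four. Some edge of $D$ has a pair of ends different from each of
\[
\{v,w\},\qquad T_1,\qquad T_2,\qquad T_1\triangle T_2.
\]
Otherwise all four sets would be edges of $D$, and the last three would form a triangle in $D$. Contracting such an edge leaves a theta graph in which $T_1$ and $T_2$ are still distinct two-element sets. The induction hypothesis and Lemma~\ref{lem:minor} finish the proof.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{thm:main}]
Let $G$ be IBP-free. By Lemma~\ref{lem:minor} and Theorem~\ref{thm:sli}, each $G_i$ is SLI. Suppose that a block $B$ is not a cycle and has two distinct terminal sets $\{o,d\}$ and $\{y,z\}$, where $y\notin\{o,d\}$.

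As a block of an SLI network with more than one edge, $B$ is a parallel connection of two networks with terminals $o,d$. An $o$-$d$ path through $y$ in one of them and any $o$-$d$ path in the other form a cycle $C$ through $o$, $d$ and $y$. Choose an edge $g$ of $B$ outside $C$, incident with $z$ if $z$ is not on $C$. Take an $o$-$d$ path of $B$ through $g$, and let $Q$ be its segment that contains $g$ and runs between two consecutive visits to $V(C)$. Then $C\cup Q$ is a theta graph containing $o,d,y,z$. It admits IBP by Lemma~\ref{lem:theta}. By Lemma~\ref{lem:minor}, so do $B$ and $G$, a contradiction.
\end{proof}

\section{Sufficiency Proof}\label{sec:suf}

Let $G$ satisfy both conditions of Theorem~\ref{thm:main}. By Lemma~\ref{lem:block}, it is enough to show that each block is IBP-free. A block that is not a cycle has only one terminal set and is LI, so Theorem~\ref{thm:sli} applies to it. The next theorem therefore completes the proof of Theorem~\ref{thm:main}.

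\begin{theorem}\label{thm:cycle}
Let $C$ be a cycle with any number of OD pairs, and let $f$ and $\tilde f$ be ICWE flows before and after an information extension. Then $\ell_e(\tilde f_e)\le\ell_e(f_e)$ for every edge $e$ of every path in $\mathcal P_1$. Consequently, $C$ is IBP-free.
\end{theorem}

\begin{proof}
For an edge set $X$, write $L(X)=\sum_{g\in X}\ell_g(f_g)$ and $\tilde L(X)=\sum_{g\in X}\ell_g(\tilde f_g)$. Suppose that an edge $e$ of a path in $\mathcal P_1$ has $\ell_e(\tilde f_e)>\ell_e(f_e)$.

The terminals of type $j$ cut $C$ into two paths. Let $\beta_j$ be the one containing $e$, and let $\alpha_j$ be the other. Let $m_j=\tilde f^j_{\beta_j}-f^j_{\beta_j}$ be the net amount that type $j$ moves from $\alpha_j$ to $\beta_j$. Since $\ell_e$ is nondecreasing, $\sum_jm_j=\tilde f_e-f_e>0$. So the set $S=\{j:m_j>0\}$ is nonempty. Put
\[
\alpha=\bigcap_{j\in S}\alpha_j,\qquad \beta=\bigcap_{j\in S}\beta_j .
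\]

\emph{Step 1: $\beta$ becomes slower and $\alpha$ does not.} Type $j$ changes the load of each edge by $m_j$ or by $-m_j$. Every type in $S$ adds load to the edges of $\beta$ and removes load from the edges of $\alpha$. So the load rises on each edge of $\beta$, and falls on each edge of $\alpha$, by at least
\[
\sum_{j\in S}m_j-\sum_{j\notin S}|m_j|=\sum_jm_j>0 .
\]
As the latencies are nondecreasing and $e\in\beta$, it follows that
\begin{equation}\label{eq:mono}
\tilde L(\alpha)\le L(\alpha)\qquad\text{and}\qquad L(\beta)<\tilde L(\beta).
\end{equation}

\emph{Step 2: the equilibrium conditions, two types at a time.} A type $j\in S$ uses $\alpha_j$ under $f$ and uses $\beta_j$ under $\tilde f$. It knows both paths in both games: for $j\ne1$ its information does not change, and for $j=1$ we have $\beta_1\in\mathcal P_1$ by the choice of $e$. Hence $L(\alpha_j)\le L(\beta_j)$ and $\tilde L(\beta_j)\le\tilde L(\alpha_j)$. Add these inequalities for two types $i,j\in S$, possibly equal. The edges of $\alpha_i\triangle\alpha_j=\beta_i\triangle\beta_j$ cancel and all other edges are counted twice, so
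\begin{equation}\label{eq:pair}
L(\alpha_i\cap\alpha_j)\le L(\beta_i\cap\beta_j)\qquad\text{and}\qquad
\tilde L(\beta_i\cap\beta_j)\le\tilde L(\alpha_i\cap\alpha_j).
\end{equation}
In particular $\tilde L(\alpha_i\cap\alpha_j)\ge\ell_e(\tilde f_e)>0$, so $\alpha_i$ and $\alpha_j$ share an edge.

\emph{Step 3: each of $\alpha$ and $\beta$ is determined by two types.} The paths $\alpha_s$, $s\in S$, are intervals of the path $C\setminus e$, which we read from left to right (Figure~\ref{fig:intervals}). Among them, let $\alpha_i$ start last and let $\alpha_j$ end first. Then $\alpha=\alpha_i\cap\alpha_j$. Likewise, let $\alpha_p$ start first and let $\alpha_q$ end last. These two share an edge, so their union contains every $\alpha_s$ with $s\in S$. Taking complements gives $\beta=\beta_p\cap\beta_q$. Therefore
\[
\tilde L(\beta)\;\le\;\tilde L(\beta_i\cap\beta_j)
\;\overset{\eqref{eq:pair}}{\le}\;\tilde L(\alpha)
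\;\overset{\eqref{eq:mono}}{\le}\;L(\alpha)
\;\le\;L(\alpha_p\cap\alpha_q)
\;\overset{\eqref{eq:pair}}{\le}\;L(\beta)
\;\overset{\eqref{eq:mono}}{<}\;\tilde L(\beta),
\]
where the two unmarked inequalities hold by inclusion, latencies being nonnegative. This contradiction proves the first assertion.

Finally, if $P\in\mathcal P_1$ attains $\lambda_1(f)$, then $\lambda_1(\tilde f)\le\tilde L(P)\le L(P)=\lambda_1(f)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) -- (10,0);
\draw[line width=2pt] (4,0) -- node[below] {$\alpha$} (6,0);
\draw[line width=2pt] (0,0) -- node[above] {$\beta$} (1.5,0);
\draw[line width=2pt] (8.5,0) -- node[above] {$\beta$} (10,0);
\draw[line width=2pt] (0,0) .. controls (0,-1.2) and (10,-1.2) .. node[below] {$e\in\beta$} (10,0);
\fill (0,0) circle (3pt);
\fill (10,0) circle (3pt);
\draw[|-|] (4,0.5) -- (7.5,0.5) node[right] {$\alpha_i$};
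\draw[|-|] (2.5,0.9) node[left] {$\alpha_j$} -- (6,0.9);
\draw[|-|] (1.5,1.3) node[left] {$\alpha_p$} -- (6.8,1.3);
\draw[|-|] (3.2,1.7) -- (8.5,1.7) node[right] {$\alpha_q$};
\draw[dotted] (4,0) -- (4,0.5) (6,0) -- (6,0.9) (1.5,0) -- (1.5,1.3) (8.5,0) -- (8.5,1.7);
\end{tikzpicture}
\caption{The intervals in Step 3. The types $i,j,p,q$ need not be distinct.}\label{fig:intervals}
\end{figure}

\section{Concluding Remark}\label{sec:end}

The proof of Theorem~\ref{thm:cycle} uses the assumption that only one type is informed just once, at the start of Step 2. The assumption cannot be dropped. Take a cycle with edges $e_1,\ldots,e_6$ in order and latencies $2,\,x,\,2,\,x,\,2,\,\max\{2x-2,0\}$. Three types of rate $1$ travel along $e_1e_2e_3$, $e_3e_4e_5$ and $e_5e_6e_1$. The first two know only these paths, and the third knows the whole cycle. The edge latencies are $2,1,2,1,2,0$, so this is an ICWE flow in which the first two types have latency $5$. Now let both of them learn the whole cycle. If all three types switch sides, every edge has latency $2$. This is again an ICWE flow, and both informed types now have latency $6$. It would be interesting to characterize the networks in which, whenever several types are informed at once, at least one of them is not harmed.

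\appendix

\section{The Proof of Theorem \ref{thm:sli}}\label{app:sli}

A reader who accepts the published Theorem~\ref{thm:sli} can skip this appendix. The proof is a condensed version of the approach of Acemoglu et al.\ \cite{ibp18}, who build on \cite{milchtaich}. As they do, we sort types and paths by whether their latency rises, use induction on the LI construction, and exhibit IBP on small obstructions.

\paragraph{SLI networks are IBP-free.}
Assign real numbers $x_P$ to the OD paths and $\delta_e$ to the edges of a network with one OD pair. Write $\delta_P=\sum_{e\in P}\delta_e$ and $x(U)=\sum_{P\in U}x_P$. Call $(x,\delta)$ \emph{compatible} if, whenever $\delta_e\ne0$, the sum $\sum_{P\ni e}x_P$ is nonzero and has the sign of $\delta_e$. Call a nonempty set $U$ of OD paths a \emph{top set} if every $P\in U$ satisfies $\delta_P>0$ and $\delta_P>\delta_Q$ for all $Q\notin U$.

\begin{lemma}\label{lem:top}
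If $(x,\delta)$ is compatible on an LI network, then $x(U)>0$ for every top set $U$.
\end{lemma}
\begin{proof}
We use induction on the construction of the network. The claim is immediate for a single edge. In a parallel connection, $U$ meets each part in a top set or not at all, and we add the results.

Now let the network be an edge $e$ in series with an LI network $N$, and identify its OD paths with those of $N$. If $\delta_P-\delta_e>0$ for all $P\in U$, then $U$ is a top set of $N$, and we are done. Otherwise $\delta_e\ge\delta_P>0$ for some $P\in U$. Let $W$ be the set of OD paths outside $U$. Compatibility at $e$ gives $x(U)+x(W)>0$. Each $Q\in W$ has $\delta_Q-\delta_e<\delta_P-\delta_e\le0$, so $W$ is empty or is a top set of $N$ for the compatible pair $(-x,-\delta)$. Hence $x(W)\le0$ and $x(U)>0$.
\end{proof}

By Lemma~\ref{lem:block}, it suffices to rule out an IBP instance on an LI network. Given one, put $x_P=\tilde f_P-f_P$ and $\delta_e=\ell_e(\tilde f_e)-\ell_e(f_e)$. This pair is compatible. Let $U=\{P:\delta_P>0\}$ and $K=\{j:\lambda_j(\tilde f)>\lambda_j(f)\}$, so that $1\in K$.

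If $j\in K$ and $P\in\mathcal P_j$ attains $\lambda_j(f)$, then $\ell_P(\tilde f)\ge\lambda_j(\tilde f)>\ell_P(f)$, so $P\in U$. Thus $U$ is nonempty, hence a top set, and it carries at least $\sum_{j\in K}r_j$ under $f$. If $j\notin K$ and $\tilde f^j_P>0$, then $P\in\mathcal P_j$ and $\ell_P(\tilde f)=\lambda_j(\tilde f)\le\lambda_j(f)\le\ell_P(f)$, so $P\notin U$. Thus $U$ carries at most $\sum_{j\in K}r_j$ under $\tilde f$. So $x(U)\le0$, contrary to Lemma~\ref{lem:top}.

\paragraph{IBP-free networks are SLI.}
The following two networks with OD pair $(o,d)$ admit IBP. In each flow listed, all known paths have the same latency, so the flow is an ICWE.
\begin{itemize}
\item $H_1$ is Braess' network \cite{braess}. The edges $ou,vd$ have latency $x$, the edges $ov,ud$ have latency $2$, and $uv$ has latency $0$. A single type of rate $2$ knows all edges but $uv$, splits evenly, and has latency $3$. After learning $uv$, it takes the path $ouvd$ and has latency $4$.
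\item $H_2$ has edges $a,a'$ between $o$ and $u$, edges $b,b'$ between $u$ and $d$, and an edge $c=od$. The edges $a,b,c$ have latency $x$, and $a',b'$ have latency $3$. Type 1 has rate $7$ and knows $a,b',c$. Type 2 has rate $2$ and knows $a',b,c$. At first type 1 sends $2$ along $ab'$ and $5$ along $c$, and type 2 takes $a'b$; the latency is $5$. After learning $b$, type 1 sends $3$ along $ab$ and $4$ along $c$, and type 2 takes $c$; the latency is $6$.
\end{itemize}

Let $G$ be IBP-free with the single OD pair $(o,d)$. By Lemma~\ref{lem:minor}, neither $H_1$ nor $H_2$ is a minor of $G$. By the same lemma and induction on the number of edges, every minor of $G$ with fewer edges is SLI. So we are done if $G$ is a single edge or has several blocks.

Otherwise $G$ has a cycle through $o$ and $d$. No path of $G-\{o,d\}$ links the two sides of this cycle, since a shortest such path would give an $H_1$ minor. Hence one side is a single edge, or $G-\{o,d\}$ is disconnected. In both cases $G$ is a parallel connection of two smaller networks, and these are SLI. If one of them had two blocks that are not single edges, each of those blocks would contain a cycle through its terminals, and $H_2$ would be a minor of $G$. So each of the two networks is one LI block in series with zero or more single edges. Both are therefore LI, and so is $G$. \qed

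\end{document}
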